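\documentclass[letter]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Pd}{\mathcal{P}_d}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}

\title{\LARGE \bf On the Converse Safety Problem for Almost All Differential Inclusions: Shadowing, Genericity, and Time-Independent Barrier Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that time-independent polynomial barrier functions are necessary and sufficient for the safety of almost every polynomial system with an additive disturbance. Let $W\subset\R^n$ be a compact convex set with more than one point, for instance an arbitrarily short segment. Fix a degree $d\ge 2n$, a compact initial set, and a regular closed unsafe set with bounded complement. We prove that, for Lebesgue-almost every polynomial vector field $f$ of degree at most $d$, the inclusion $\dot x\in f(x)+W$ either is unsafe or has a strict polynomial barrier function. No robustness is assumed. The exceptional coefficients form a closed set of Hausdorff codimension at least $1/2$. Near almost every system, those that are safe but not $\varepsilon$-robustly safe have measure $O(\sqrt\varepsilon)$. It follows that one algorithm decides safety, over an unbounded horizon, for almost every such system. We also treat smooth systems with state-dependent disturbances, and state constraints. The proofs rest on a shadowing theorem: after a short heat-flow deformation along one disturbance direction, perturbations in all directions can be reproduced by the disturbance alone.
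\end{abstract}

\section{Introduction}

A continuous-time system driven by a bounded disturbance is commonly written as the differential inclusion
\begin{align}\label{eq.sys}
\dot x\in F(x):=f(x)+G(x)U\qquad x\in\R^n .
\end{align}
Here $f$ is the drift, the columns $g_1,\dots,g_m$ of $G$ are the directions in which the disturbance acts, and $U\subset\R^m$ is compact and convex. The system is safe with respect to an initial set $X_o$ and an unsafe set $X_u$ if no solution leads from the first to the second. The usual way to prove safety is to find a barrier function. This paper asks how often such a function exists.

\subsection{Background}

Following \cite{PJ}, a barrier function $B:\R^n\to\R$ separates the two sets,
\begin{align}\label{eq.sign}
B\le 0\ \text{ on } X_o,\qquad B>0\ \text{ on } X_u,
\end{align}
and obeys an inequality that keeps solutions from crossing its zero level. One such inequality is
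\begin{align}\label{eq.weak}
\langle\nabla B(x),v\rangle\le 0\qquad\forall v\in F(x),\quad\forall x\in\R^n.
\end{align}
Another requires the left-hand side to be negative where $B(x)=0$. In computations $B$ is typically a polynomial in $x$.

The available converse theorems fall into three groups.

The first group restricts the dynamics. Prajna and Rantzer \cite{PR} assume that some function decreases strictly along all solutions, which rules out equilibria and cycles. Wisniewski and Sloth \cite{WS} consider Morse--Smale vector fields.

The second group assumes robust safety, that is, safety under all small perturbations of the right-hand side. Ratschan \cite{Rat} shows that this property yields a barrier function. Liu \cite{Liu} obtains such a function from converse Lyapunov theory, and Maghenem and Ghanbarpour \cite{MG} treat continuous differential inclusions.

The third group changes the certificate. Maghenem and Sanfelice \cite{MS} exhibit a safe system with no continuous time-independent barrier function. They then characterize safety by barrier functions that depend on time, and whose regularity depends on that of $F$. Recent completeness results for finite horizons and for robust instances are in \cite{Xue,PQ}.

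\subsection{Motivation}

Most verification and design methods use time-independent barrier functions, and Mestres and Cort\'es \cite{MC} point out that the general conditions for their existence remain open. The results above do not say whether counterexamples such as the one in \cite{MS} are rare. Equivalently for our purposes, they do not say whether robust safety is a real restriction.

When $F(x)$ has interior, the answer is easy. A slight enlargement of $U$ then covers every small perturbation, so robustness can fail only at the critical amplitude of the disturbance. Arguments of this kind go back at least to \cite{Fr,CK}.

When $m<n$, this argument breaks down. There are singular trajectories, along which the disturbance has no first-order effect in some direction, and they can persist under perturbations of the system. Example~\ref{ex} below is safe, and has no barrier function, for a whole interval of amplitudes. Moreover, a statement about polynomials of fixed degree cannot be proved by local surgery on the vector field, because only finitely many coefficients can be varied.

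\subsection{Contributions}

The contributions are the following.
\begin{enumerate}
\item We prove a shadowing theorem (Theorem~\ref{th.shadow}). Let $L$ be the second Lie derivative along $g_1$. Add $\eta L$ of the system to the system, together with an arbitrary error that is a small multiple of $\eta$. Under a nondegeneracy condition, every resulting trajectory is shadowed by a true one, with exactly prescribed endpoints and over any long horizon. The disturbance changes by $O(\sqrt\eta)$.

\item We deduce the main result (Theorem~\ref{th.main}). Suppose that one disturbance is additive. For all polynomial drifts of degree $d\ge2n$ outside a closed set of codimension at least $1/2$, safety is equivalent to the existence of a strict polynomial barrier function. We also bound the measure of the systems whose robustness margin is small.

\item We obtain an algorithm that decides safety for almost every such system (Corollary~\ref{cor}).

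\item We prove the equivalence for an open and dense set of smooth systems (Theorem~\ref{th.smooth}). We also prove a version with state constraints, valid for all specifications at once (Theorem~\ref{th.con}). Constrained systems are named as an open direction in \cite{MS}.
\end{enumerate}
To our knowledge, these are the first converse theorems that give time-independent barrier functions for almost every system, in any dimension and with a single scalar disturbance.

Section~\ref{s.pre} collects definitions and Section~\ref{s.prob} states the problem. Section~\ref{s.main} solves it, and Section~\ref{s.lit} relates the solution to earlier work.

\textbf{Notation.} The closed unit ball is $\Ball$, and smooth means $\mathcal C^\infty$. The Lie bracket is $[g,h]:=Dh\,g-Dg\,h$. We write $\Pd$ for the space of polynomial vector fields on $\R^n$ of degree at most $d$, and $D$ for its dimension. It carries a Euclidean norm and Lebesgue (outer) measure $\vol$. Hausdorff dimension is denoted by $\dim_H$.

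\section{Preliminaries}\label{s.pre}

\subsection{Systems and Solutions}

Throughout, $m\ge1$, and $U\subset\R^m$ is a fixed compact convex set with $0\in\inte U$. A \emph{system} is a pair $\Sigma=(f,G)$ of smooth maps on $\R^n$. Systems converge if all their derivatives converge uniformly on compact sets. We put $f_u:=f+Gu$.

Solutions are absolutely continuous and defined on compact intervals, possibly of length zero. By Filippov's selection lemma, the solutions to $\dot x\in F(x)+\varepsilon\Ball$ are those of $\dot x=f_{u(t)}(x)+w(t)$ with $u,w$ measurable, $u(t)\in U$, and $|w(t)|\le\varepsilon$.

\subsection{Safety and Barrier Functions}

\begin{definition}[Safety]
An inclusion is \emph{safe} for a triple of sets $(X_o,X_u,C)$ if none of its solutions contained in $C$ starts in $X_o$ and ends in $X_u$.
\end{definition}

The case $C=\R^n$ is the usual notion. If $X_u$ and $C$ are open, the set of safe systems is closed, by continuous dependence of solutions on the system.

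\begin{definition}[Specification, robust safety]
A \emph{specification} is a triple $S=(X_o,X_u,C)$ of nonempty closed sets such that $X_o$ and $X_u$ are disjoint subsets of $C$ and $C\setminus X_u$ is bounded. Let
\[
S_\varepsilon:=(X_o+\varepsilon\Ball,\ X_u+\varepsilon\Ball,\ C+\varepsilon\Ball).
\]
System \eqref{eq.sys} is \emph{$\varepsilon$-robustly safe} for $S$ if $\dot x\in F(x)+\varepsilon\Ball$ is safe for $S_\varepsilon$. It is \emph{robustly safe} if this holds for some $\varepsilon>0$.
\end{definition}

\begin{definition}[Strict barrier function]
A function $B\in\mathcal C^1(\R^n)$ is a \emph{strict barrier function} for $S$ if $\{B\le0\}$ is bounded, $B<0$ on $X_o$, $B>0$ on $X_u$, and
\[
\langle\nabla B(x),v\rangle<0\qquad\forall v\in F(x),\quad\forall x\in C\cap\{B=0\}.
\]
\end{definition}

By compactness of $\{B=0\}$, the set of systems that have a strict barrier function for $S$ is open.

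\subsection{Degenerate Extremals}

For a vector field $h$, let
\[
Lh:=[g_1,[g_1,h]].
\]
The operator $L$ acts on $G$ column by column. If $g_1$ is constant, then $L$ is the second derivative in the direction $g_1$.

\begin{definition}[Nondegeneracy]\label{def.nd}
A \emph{degenerate extremal} consists of a bounded measurable $u$ and Lipschitz curves $x$ and $p\neq0$, on an interval of positive length, such that almost everywhere
\begin{gather*}
\dot x=f_u(x),\qquad \dot p=-Df_u(x)^\top p,\\
p^\top G(x)=0,\qquad \langle p,Lf_u(x)\rangle=0 .
\end{gather*}
A system is \emph{nondegenerate on} $Q\subset\R^n$ if it has no degenerate extremal with $x$ contained in $Q$.
\end{definition}

The first three equations define singular trajectories, which are allowed. The definition only excludes those along which the generalized Legendre--Clebsch term $\langle p,Lf_u\rangle$ vanishes identically; see \cite[Ch.~20]{AS}.

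\section{The Generic Converse-Safety Problem Formulation}\label{s.prob}

We begin with an example showing that a disturbance does not by itself remove the obstruction found in \cite{MS}.

\begin{example}\label{ex}
Let $0<\rho\le2$ and consider
\begin{align}\label{eq.ex}
\dot x_1=-x_1+u,\qquad \dot x_2=x_2^2-x_1^2,\qquad |u|\le\rho .
\end{align}
Let $X_o:=\{(0,-1)\}$, and let $X_u$ be the complement of $(-3,3)\times(-4,1)$. The box $[-2,2]\times[-3,0]$ is forward invariant, so the system is safe.

Suppose that a continuous $B$ satisfies \eqref{eq.sign} and is nonincreasing along solutions in a neighborhood of $K:=\{B\le0\}$, outside $K$. Then $K$ is closed and forward invariant. With $u=0$, the line $x_1=0$ is invariant and carries the equation $\dot x_2=x_2^2$. Hence $(0,0)\in K$, whereas $(0,s)\notin K$ for $s\in(0,1]$. For small $s>0$, monotonicity gives
\[
0<B(0,s)\le\lim_{s'\downarrow0}B(0,s')=B(0,0)\le0 .
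\]
So no such $B$ exists, whatever the value of $\rho$.
\end{example}

A converse theorem with time-independent barrier functions must therefore leave out some systems. We consider the following sets.

\begin{assumption}\label{as.sets}
The set $X_o$ is nonempty and compact. The set $X_u$ is the closure of its interior, has bounded complement, and does not meet $X_o$.
\end{assumption}

\begin{problem}\label{prob}
Under Assumption~\ref{as.sets}, with $S:=(X_o,X_u,\R^n)$, show that the following properties are equivalent for all systems outside a negligible set.
\begin{enumerate}
\item[(i)] System \eqref{eq.sys} is safe for $S$.
\item[(ii)] It is robustly safe for $S$.
\item[(iii)] Some smooth function satisfies \eqref{eq.sign} and \eqref{eq.weak}.
\item[(iv)] Some polynomial is a strict barrier function for $S$.
\end{enumerate}
\end{problem}

The next lemma is essentially known \cite{Rat,Liu,MG}. A short proof of the form that we need is in the Appendix.

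\begin{lemma}\label{lem.bar}
Let $S$ be a specification. If \eqref{eq.sys} has a strict barrier function for $S$, then it is robustly safe for $S$. Conversely, if it is robustly safe for $S$, then it has a strict barrier function that is a polynomial with rational coefficients. It also has a smooth one that satisfies the inequality in \eqref{eq.weak} at every $x\in C$.
\end{lemma}

Thus (ii) and (iv) are equivalent and imply (iii), which implies (i). The content of Problem~\ref{prob} is the implication from (i) to (ii).

\section{Solutions to the Generic Converse Safety Problem}\label{s.main}

\subsection{When $F$ is Nondegenerate}

A small, fast oscillation along $g_1$ produces an average drift in the direction $Lf_u$. This effect has a fixed sign. However, along a trajectory that already contains the drift $\eta Lf_u$, the oscillation can be made either stronger or weaker. The direction $Lf_u$ then behaves like an additional two-sided input.

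\begin{theorem}[Shadowing]\label{th.shadow}
Let $Q$ be compact, let $T>0$, and let $\Sigma$ be nondegenerate on $Q$. There exist a neighborhood $\mathcal N$ of $\Sigma$ and $\kappa\ge1$ such that the following holds for all $(f,G)\in\mathcal N$, $\eta\in(0,1/\kappa]$, and $\tau\ge T$.

Let $y:[0,\tau]\to Q$ satisfy
\begin{align}\label{eq.y}
\dot y=f_u(y)+\eta Lf_u(y)+w,\quad u(t)\in U,\quad |w(t)|\le\frac\eta\kappa .
\end{align}
Let $\alpha$ and $\beta$ be within $\eta/\kappa$ of $y(0)$ and $y(\tau)$, respectively. Then there are a measurable $\tilde u:[0,\tau]\to\R^m$ and a solution to $\dot z=f_{\tilde u}(z)$ such that
\begin{gather*}
z(0)=\alpha,\qquad z(\tau)=\beta,\\
\|z-y\|_\infty\le\kappa\sqrt\eta,\qquad \|\tilde u-u\|_\infty\le\kappa\sqrt\eta .
\end{gather*}
\end{theorem}

\begin{proof}
Cut $[0,\tau]$ into intervals with lengths in $[T,2T]$, and require $z=y$ at the cuts. This reduces the statement to $\tau\le2T$.

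Suppose that it is false. Then there are systems $\Sigma_k\to\Sigma$ such that the conclusion fails for $\Sigma_k$, with $\kappa=k^4$, for some data $\eta_k\le k^{-4}$, $\tau_k$, $y_k$, $u_k$, $w_k$, $\alpha_k$, $\beta_k$. We construct $z$ for large $k$ in a subsequence. We drop the index $k$ and mark limits with a bar, so that $\Sigma=(\bar f,\bar G)$. The symbols $O$ and $o$ refer to $k\to\infty$. They are uniform in $t$ and in the parameter $\theta$ introduced below. In particular, $w$, $\alpha-y(0)$, and $\beta-y(\tau)$ are $o(\eta)$.

\emph{Step 1: the limiting linear system.}
Define $\Psi$ by $\dot\Psi=-\Psi\,Df_u(y)$ and $\Psi(0)=I$. Then $\Psi$, $\Psi^{-1}$, $\dot\Psi$, and $\dot y$ are $O(1)$. Along a subsequence, on $[0,T]$, we have $y\to\bar y$ and $\Psi\to\bar\Psi$ uniformly, and $u\to\bar u$ weakly-$*$ in $L^\infty$. The equations are affine in $u$, so
\[
\dot{\bar y}=\bar f_{\bar u}(\bar y),\qquad \dot{\bar\Psi}=-\bar\Psi\,D\bar f_{\bar u}(\bar y).
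\]
For continuous $v$ and $\mu$, with values in $\R^m$ and $\R$ and with compact support in $(0,T)$, let
\[
M(v,\mu):=\int_0^T\bar\Psi\big(\bar G(\bar y)v+\mu\,\bar L\bar f_{\bar u}(\bar y)\big)\,dt .
\]
If some $p_0\ne0$ were orthogonal to the range of $M$, then $(\bar u,\bar y,\bar\Psi^\top p_0)$ would be a degenerate extremal of $\Sigma$ in $Q$. Hence $M$ is onto $\R^n$.

Choose a linear map $\theta\mapsto(v_\theta,\mu_\theta)$ with $M(v_\theta,\mu_\theta)=\theta$ for all $\theta\in\R^n$, and extend these functions by zero. Fix $\rho>0$ such that $|\mu_\theta|\le1/2$ for $|\theta|\le\rho$. Only such $\theta$ are considered from now on.

\emph{Step 2: a balanced oscillation.}
Divide $[0,\tau]$ into $k$ equal blocks, and each block into $k$ equal cells. For a cell $I$, let $\chi_I$ be the trapezoidal function that vanishes outside the interior of $I$ and equals $1$ on $I$ except on two linear ramps of length $\tau/k^3$. Put
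\[
c_I:=\int\chi_I\,\Psi\,[g_1,f_u](y)\,dt\in\R^n .
\]
For each block, the vectors $(s_I)\in[-1,1]^k$ with $\sum_I s_Ic_I=0$ form a nonempty polytope. Choose one of its vertices. At most $n$ coordinates of a vertex lie in $(-1,1)$, because any $n+1$ of the $c_I$ are linearly dependent.

Let $s:=\sum_I s_I\chi_I$, summed over all cells. This function does not depend on $\theta$. It vanishes at the ends of the blocks, and it satisfies $|s|\le1$ and $|\dot s|\le k^3/T$. Moreover, $s^2=1$ outside a set of measure at most $(n+2)\tau/k$.

Let $\hat\mu_\theta$ be equal, on each block, to the value of $\mu_\theta$ at the left end of the block. Define
\[
a:=\sqrt{2\eta(1+\hat\mu_\theta)}\;s .
\]
Then $a$ is Lipschitz, $a(0)=a(\tau)=0$, $|a|\le\sqrt{3\eta}$, and $|\dot a|\le\sqrt{3\eta}\,k^3/T$. By the choice of the $s_I$, the function
\[
J(t):=\int_0^t a\,\Psi\,[g_1,f_u](y)\,dt'
\]
vanishes at the end of every block. Therefore,
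\begin{align}\label{eq.J}
J(\tau)=0,\qquad J=O(\sqrt\eta/k).
\end{align}
Furthermore,
\begin{align}\label{eq.mean}
\int_0^\tau\Big|\frac{a^2}{2\eta}-1-\mu_\theta\Big|\,dt=o(1).
\end{align}

\emph{Step 3: the trajectory.}
Let $\varphi_a$ be the local flow of $g_1$. For a vector field $h$, put $\varphi_a^*h:=(D\varphi_a)^{-1}\,h\circ\varphi_a$. On $Q+\Ball$, Taylor's formula gives
\[
\varphi_a^*h=h+a[g_1,h]+\tfrac12a^2Lh+O(|a|^3).
\]
Let $\xi=\xi_\theta$ solve
\[
\dot\xi=(\varphi_{a(t)}^*f_{u+\eta v_\theta})(\xi),\qquad \xi(0)=\alpha .
\]
Then $z(t):=\varphi_{a(t)}(\xi(t))$ solves $\dot z=f_{\tilde u}(z)$, with
\begin{align}\label{eq.ut}
\tilde u:=u+\eta v_\theta+(\dot a,0,\dots,0).
\end{align}
Let $e:=\xi-y$. As long as $|e|\le\sqrt\eta$, subtracting \eqref{eq.y} gives
\begin{align*}
\dot e={}&Df_u(y)e+a[g_1,f_u](y)+\big(\tfrac12a^2-\eta\big)Lf_u(y)\\
&+\eta G(y)v_\theta-w+R,
\end{align*}
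where $R=O(|e|^2+\sqrt\eta\,|e|+\eta^{3/2})$. Hence
\begin{align}
\Psi(t)e(t)={}&e(0)+J(t)+\int_0^t\Psi\,(R-w)\,dt'\nonumber\\
&+\eta\int_0^t\Psi\Big(\Big(\frac{a^2}{2\eta}-1\Big)Lf_u(y)+G(y)v_\theta\Big)dt'.\label{eq.e}
\end{align}
On this range $R=O(\eta)$, so \eqref{eq.J} and \eqref{eq.e} give
\[
e=O(\sqrt\eta/k+\eta)=o(\sqrt\eta).
\]
For large $k$, therefore, $|e|$ never reaches $\sqrt\eta$, and $\xi$ exists on all of $[0,\tau]$. The same estimate now shows that $R=o(\eta)$.

\emph{Step 4: the endpoint.}
The map
\[
\Theta(\theta):=\eta^{-1}\Psi(\tau)\big(\xi_\theta(\tau)-\beta\big)
\]
is continuous on $\rho\Ball$. By \eqref{eq.J}, \eqref{eq.mean}, and \eqref{eq.e},
\[
\Theta(\theta)=\int_0^T\Psi\big(\mu_\theta Lf_u(y)+G(y)v_\theta\big)dt+o(1)=\theta+o(1).
\]
The last equality holds because the integrand is affine in $u$ and linear in $\theta$.

For large $k$, the map $\theta\mapsto\theta-\Theta(\theta)$ thus sends $\rho\Ball$ into itself. By Brouwer's theorem, $\Theta(\theta)=0$ for some $\theta$. For this $\theta$ we have $z(0)=\alpha$ and $z(\tau)=\beta$, since $a(0)=a(\tau)=0$. Finally, $z-y=O(\sqrt\eta)$, and \eqref{eq.ut} gives $\tilde u-u=O(k^3\sqrt\eta)$. Both are at most $k^4\sqrt\eta$ for large $k$, which is a contradiction.
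\end{proof}

The input $\tilde u$ may leave $U$. We make room for it by speeding up the drift. Given $K>0$, define for small $\eta>0$
\begin{align}\label{eq.Phi}
\Phi_\eta(f,G):=\Big(\frac{f+\eta Lf}{1-K\sqrt\eta},\ G+\eta LG\Big).
\end{align}
This deformation turns safety into robust safety.

\begin{proposition}\label{pr.def}
Let $S=(X_o,X_u,C)$ be a specification. Let $Y$ and $\Omega$ be open sets such that $X_u\subset\cl Y$ and $C+r\Ball\subset\Omega$ for some $r>0$. Suppose that $\Sigma$ is nondegenerate on $Q:=\cl(C\setminus X_u)+\Ball$.

Then there exist a neighborhood $\mathcal N$ of $\Sigma$ and constants $K,c,\eta_0>0$ with the following property. If $\Sigma'\in\mathcal N$ is safe for $(X_o,Y,\Omega)$, then $\Phi_\eta(\Sigma')$ is $c\eta$-robustly safe for $S$, for every $\eta\in(0,\eta_0]$.
\end{proposition}

\begin{proof}
Let $\Delta>0$ be the distance from $X_o$ to $X_u$, and choose $r_0>0$ with $r_0\Ball\subset U$. Let $V$ bound $|f_u|+|Lf_u|+1$ on $Q\times U$ for all systems in some neighborhood of $\Sigma$. Apply Theorem~\ref{th.shadow} with $T:=\Delta/(2V)$, and take $\mathcal N$ inside that neighborhood. Set $K:=\kappa/r_0$, $c:=1/(2\kappa)$, and $\varepsilon:=c\eta$. Choose $\eta_0\le1/\kappa$ so small that, for $\eta\le\eta_0$,
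\[
K\sqrt\eta\le\tfrac12,\qquad \varepsilon\le\Delta/4,\qquad \varepsilon+\kappa\sqrt\eta\le r.
\]

Suppose that $\Phi_\eta(\Sigma')$ is not $\varepsilon$-robustly safe. Take a solution that shows this, and stop it when it first enters $X_u+\varepsilon\Ball$. Before that time it is within $\varepsilon$ of $C\setminus X_u$, so it lies in $Q$. Slow it down by the factor $1-K\sqrt\eta$. The resulting curve $y$ satisfies \eqref{eq.y} for $\Sigma'$, with $u(t)\in(1-K\sqrt\eta)U$. Its endpoints are at least $\Delta/2$ apart, so its duration $\tau$ is at least $T$.

Choose $\alpha\in X_o$ and $\beta\in Y$ within $2\varepsilon=\eta/\kappa$ of $y(0)$ and $y(\tau)$. Theorem~\ref{th.shadow} gives a trajectory of $\Sigma'$ from $\alpha$ to $\beta$ that is contained in $C+r\Ball$. Its input takes values in
\[
(1-K\sqrt\eta)U+K\sqrt\eta\,r_0\Ball\subset U,
\]
by convexity. Hence $\Sigma'$ is not safe for $(X_o,Y,\Omega)$.
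\end{proof}

\begin{example}[Example~\ref{ex} revisited]
In \eqref{eq.ex} we have $g_1=(1,0)$ and $Lf=(0,-2)$. These vectors span $\R^2$, so the system is nondegenerate. Replacing $f$ by $f+\eta Lf$ gives $\dot x_2=x_2^2-x_1^2-2\eta$. For small $\eta>0$, all velocities now point strictly into the box $[-5/2,5/2]\times[-3,0]$ along its boundary.
\end{example}

Nondegeneracy is typical, and it can be achieved by changing only the drift. The proof is in the Appendix.

\begin{proposition}\label{pr.nd}
Let $(f^*,G)$ be a system and let $d\ge2n$. For all $h\in\Pd$ outside a set of Hausdorff dimension at most $D-1$, the system $(f^*+h,G)$ is nondegenerate on $\{x:\rank G(x)=m\}$.
\end{proposition}

\subsection{When the Drift is Polynomial}

We now fix $G$ and identify a system with its drift $f\in\Pd$.

\begin{assumption}\label{as.G}
The matrix $G(x)$ has rank $m$ for every $x$, the column $g_1$ is constant, and $LG=0$.
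\end{assumption}

This assumption holds for every constant $G$ of rank $m$. It therefore covers $\dot x\in f(x)+W$ for every compact convex $W$ with more than one point. Indeed, we can write $W=w_0+GU$ with $m=\dim W$, and absorb $w_0$ into $f$.

Under Assumption~\ref{as.G}, $L$ lowers the degree of polynomials, so it is a nilpotent operator on $\Pd$. The map $I+\eta L$ is one Euler step of the heat equation in the direction $g_1$. The deformation \eqref{eq.Phi} leaves $G$ unchanged and acts linearly on $\Pd$, with
\begin{align}\label{eq.lin}
\Phi_\eta=I+O(\sqrt\eta),\qquad \det\Phi_\eta\ge1 .
\end{align}
This is what allows us to stay within a fixed degree.

\begin{theorem}\label{th.main}
Suppose that Assumptions~\ref{as.sets} and~\ref{as.G} hold, and let $d\ge2n$.
\begin{enumerate}
\item There is a closed set $\mathcal E\subset\Pd$ with
\[
\dim_H\mathcal E\le D-\tfrac12
\]
such that properties (i)--(iv) in Problem~\ref{prob} are equivalent for every $f\in\Pd\setminus\mathcal E$. In particular, they are equivalent on an open set of full Lebesgue measure.
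\item Almost every element of $\Pd$ is the center of a ball in which the systems that are safe, but not $\varepsilon$-robustly safe, have measure $O(\sqrt\varepsilon)$ as $\varepsilon\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal S\subset\Pd$ be the closed set of systems that are safe for $(X_o,\inte X_u,\R^n)$. Let $\mathcal B\subset\mathcal S$ be the open set of systems with a strict barrier function for $S$. Put $\mathcal E:=\mathcal S\setminus\mathcal B$. By Lemma~\ref{lem.bar}, all four properties hold on $\mathcal B$, and all four fail outside $\mathcal S$. It remains to prove the two estimates.

Fix $\bar f\in\Pd$ that is nondegenerate on $\R^n$. By Proposition~\ref{pr.nd}, this excludes a set of dimension at most $D-1$. Apply Proposition~\ref{pr.def} with $Y=\inte X_u$ and $\Omega=\R^n$. Let $N\subset\Pd$ be a closed ball centered at $\bar f$ and contained in $\mathcal N$, and put $E:=\mathcal S\cap N$.

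For small $\eta$, every element of $\Phi_\eta E$ is $c\eta$-robustly safe, and so belongs to $\mathcal S$. Thus $\Phi_\eta E\setminus E$ lies outside $N$. By \eqref{eq.lin}, it lies within $O(\sqrt\eta)$ of $N$, and $\vol(\Phi_\eta E)\ge\vol(E)$. It follows that
\begin{align}\label{eq.vol}
\vol(E\setminus\Phi_\eta E)\le\vol(\Phi_\eta E\setminus E)=O(\sqrt\eta).
\end{align}
Every system in $N$ that is safe but not $c\eta$-robustly safe belongs to $E\setminus\Phi_\eta E$. This proves item~2.

For item~1, we use the following observation. If a drift is $\varepsilon$-robustly safe, with $\varepsilon\le1$, then every drift within $\varepsilon/2$ of it on $Q$ is $\varepsilon/2$-robustly safe. Indeed, only the part of a solution that lies in $Q$ matters.

Let $N'$ be the ball with the same center as $N$ and half its radius. Take $f\in\mathcal E\cap N'$ and $h\in\Pd$ with $|h-f|\le c'\eta$. Here $c'>0$ is chosen, independently of $f$ and $\eta$, so that $h-f$ and $\Phi_\eta(h-f)$ are bounded by $c\eta/2$ on $Q$. For small $\eta$, two facts follow.
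\begin{itemize}
\item Since $f$ is not robustly safe, $h$ is not $c\eta$-robustly safe. Hence $h\notin\Phi_\eta E$.
\item Since $\Phi_\eta f$ is $c\eta$-robustly safe, $\Phi_\eta h$ is safe. It also lies in $N$. Hence $h\in\Phi_\eta^{-1}E$.
\end{itemize}
The $c'\eta$-neighborhood of $\mathcal E\cap N'$ is therefore contained in
\[
\Phi_\eta^{-1}(E\setminus\Phi_\eta E)\ \cup\ (E\setminus\Phi_\eta E).
\]
By \eqref{eq.lin} and \eqref{eq.vol}, this set has measure $O(\sqrt\eta)$. So $\mathcal E\cap N'$ can be covered by $O(\eta^{1/2-D})$ balls of radius $2c'\eta$, and its dimension is at most $D-1/2$. Countably many balls $N'$ cover all the nondegenerate systems, which completes the proof.
\end{proof}

\begin{remark}
Example~\ref{ex} shows that $\mathcal E$ can be nonempty. If $\mathcal B$ and $\Pd\setminus\mathcal S$ are both nonempty, then $\mathcal E$ disconnects $\Pd$, so $\dim_H\mathcal E\ge D-1$. The condition $d\ge2n$ is used only through Proposition~\ref{pr.nd}. For any $d$, the proof gives the same estimates near every nondegenerate system.
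\end{remark}

Reachability is undecidable for polynomial differential equations in general \cite{GCB}. In the present setting, it can be decided outside a null set.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{th.main}, let $G$, $U$, $X_o$, and $X_u$ be semialgebraic over $\mathbb Q$, with $G$ polynomial. There is an algorithm that reads rational approximations of the coefficients of $f\in\Pd$, never gives a wrong answer, and decides safety for every $f\notin\mathcal E$.
\end{corollary}

\begin{proof}
Run two searches in parallel.

The first enumerates rational polynomials $B$ and shrinking rational boxes that contain $f$. It tests whether $B$ is a strict barrier function for all systems in the box. This test is decidable by the Tarski--Seidenberg theorem. The search succeeds if $f\in\mathcal B$, by Lemma~\ref{lem.bar} and the compactness of $\{B=0\}$.

The second enumerates points of $X_o$ with algebraic coordinates, and piecewise constant inputs in $U$ with rational values and switching times. It uses validated integration, with increasing precision, to certify that the endpoint lies in $\inte X_u$. Such points are dense in $X_o$, and such inputs are dense in $L^1$ among the admissible ones. So this search succeeds if $f\notin\mathcal S$.
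\end{proof}

\subsection{When $F$ is Smooth}

For smooth systems, no disturbance needs to be additive.

\begin{theorem}\label{th.smooth}
Suppose that Assumption~\ref{as.sets} holds, and let $Q:=\cl(\R^n\setminus X_u)+\Ball$. Among the systems with $\rank G=m$ on $Q$, there is an open and dense set on which properties (i)--(iv) are equivalent. If such a $G$ is fixed and $LG=0$, which is automatic for $m=1$, the same holds for an open and dense set of smooth drifts.
\end{theorem}

\begin{proof}
Consider the systems that have a strict barrier function or are not safe for $(X_o,\inte X_u,\R^n)$. They form an open set, on which (i)--(iv) are equivalent. By Proposition~\ref{pr.nd}, every nonempty open set of systems contains a system $\Sigma$ that is nondegenerate on $Q$. If $\Sigma$ is safe for $(X_o,\inte X_u,\R^n)$, then $\Phi_\eta(\Sigma)$ has a strict barrier function for small $\eta$, by Proposition~\ref{pr.def} and Lemma~\ref{lem.bar}. Since $\Phi_\eta(\Sigma)\to\Sigma$ as $\eta\to0$, density follows. If $LG=0$, neither perturbation changes $G$.
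\end{proof}

\subsection{When the State is Constrained}

The set $\mathcal E$ depends on the specification. If the sets in the specification may be enlarged slightly, a single null set serves for all specifications, including those with a state constraint $x\in C$.

\begin{theorem}\label{th.con}
Suppose that Assumption~\ref{as.G} holds, and let $d\ge2n$. For almost every $f\in\Pd$, the following is true for every specification $S$ with $C$ compact. System \eqref{eq.sys} has a strict polynomial barrier function for $S$ if and only if it is safe for $S_r$ for some $r>0$.
\end{theorem}

Note that the dynamics are not perturbed in the second condition.

\begin{proof}
A strict barrier function gives safety for some $S_r$, by Lemma~\ref{lem.bar}.

For the converse, first fix $S'=(X_o',X_u',C')$ and $r'>0$. Let $Y$ and $\Omega$ be the open $r'$-neighborhoods of $X_u'$ and $C'$. Let $\mathcal E'$ be the closed set of drifts that are safe for $(X_o',Y,\Omega)$ but have no strict barrier function for $S'$. We claim that $\vol(\mathcal E')=0$.

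By Proposition~\ref{pr.def} and Lemma~\ref{lem.bar}, each nondegenerate drift is the center of a closed ball $N$ such that $E:=\mathcal E'\cap N$ is disjoint from $\Phi_\eta E$ for all small $\eta$. By \eqref{eq.lin}, both sets lie within $O(\sqrt\eta)$ of the compact set $E$, and $\vol(\Phi_\eta E)\ge\vol(E)$. Letting $\eta\to0$ gives $2\vol(E)\le\vol(E)$, so $\vol(E)=0$. The claim follows from Proposition~\ref{pr.nd}.

Now remove from $\Pd$ the sets $\mathcal E'$ for which $r'$ is rational and the sets of $S'$ are finite unions of closed rational cubes. There are countably many of them. Suppose that a remaining drift is safe for $S_r$. Choose such an $S'$ whose sets lie between those of $S$ and those of $S_{r/2}$, and choose a rational $r'<r/2$. The drift is safe for $(X_o',Y,\Omega)$. It therefore has a strict barrier function for $S'$, which may be taken polynomial by Lemma~\ref{lem.bar}. This is also a strict barrier function for $S$.
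\end{proof}

\section{Connections to Results in the Literature}\label{s.lit}

\subsection{Connections to Existing Converse Safety Results}

The theorems of \cite{MS} apply to every system satisfying their regularity and completeness assumptions, and they produce time-varying functions built from reachable sets. Theorem~\ref{th.main} leaves out a null set and produces a time-independent polynomial.

The theorems of \cite{Rat,Liu,MG} begin with robust safety. Theorem~\ref{th.main} shows that this hypothesis follows from safety for almost every system. The steering lemmas in \cite{Rat,Liu} correspond to the case $m=n$ of Theorem~\ref{th.shadow}, where no oscillation is needed.

The notion of robust safety in \cite{WS} asks that neighborhoods of $X_o$ and $X_u$ be joined neither by a solution nor by a broken solution through equilibria and cycles. Theorem~\ref{th.con} requires only the first condition, and it places no restriction on the recurrent behavior of the system.

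\subsection{Connections to Results on Chain Reachability}

Colonius and Kliemann \cite{CK} and Gayer \cite{Gay} compare chain control sets with control sets as the input range grows. They obtain agreement for all but countably many amplitudes under an inner-pair condition. That condition asks the relevant trajectories to enter the interior of the reachable set when the range is enlarged. It fails at the origin in Example~\ref{ex}. Our deformation varies the drift as well as the amplitude, and needs no such condition. For generic control systems on surfaces, stability of reachable sets is part of Davydov's theory \cite{Dav}.

Without disturbances, Problem~\ref{prob} amounts to turning pseudo-orbits into orbits. Bonatti and Crovisier \cite{BC} do this for $\mathcal C^1$-generic diffeomorphisms, by local perturbations. Our method uses the disturbance in an essential way and says nothing about that case.

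\subsection{Connections to Results on Singular Trajectories}

The change of variables in Step~3 of Theorem~\ref{th.shadow} is Goh's transformation, and the drift $Lf_u$ is the one behind the generalized Legendre--Clebsch condition; see \cite{AS}. The vertex argument in Step~2 is a standard discrete form of the bang-bang principle. What is new here is the use of $Lf_u$ to deform the system, with shadowing estimates that are uniform in the horizon.

Proposition~\ref{pr.nd} is in the spirit of the genericity theorems of Bonnard and Kupka \cite{BK} and of Chitour, Jean, and Tr\'elat \cite{CJT}, which are stated in the Whitney topology. We give a separate proof because we need a fixed $G$, a fixed degree, and constant trajectories. Using stratifications to pass from measurable to smooth inputs is an idea found in the work of Sussmann \cite{Sus}.

\section{Conclusion and Future Work}

For polynomial systems of degree at least $2n$ with an additive disturbance, however small, safe systems without a time-independent polynomial barrier function form a null set. Outside a closed null set, searching for a barrier function and searching for an unsafe trajectory together form a complete verification method.

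Several questions remain. We do not know whether the codimension $1/2$ can be improved to $1$, or whether Proposition~\ref{pr.nd} holds for $d<2n$. When no disturbance is additive, $L$ may raise degrees, and we have proved only the topological statement of Theorem~\ref{th.smooth}. Systems without disturbances are not covered.

\section{Appendix}

\subsection{Auxiliary Results}

We use the following standard facts about semialgebraic sets \cite{BCR,vdD}.
\begin{itemize}
\item A semialgebraic set is a finite union of smooth semialgebraic submanifolds, and their tangent bundles are semialgebraic.
\item A semialgebraic relation has a semialgebraic selection on its domain, which is semialgebraic.
\item Let $A'$ be a semialgebraic subset of such a submanifold $A$, and let $\sigma$ be a semialgebraic map on $A'$. After removing from $A'$ a semialgebraic set of dimension less than $\dim A$, the set $A'$ is open in $A$ and $\sigma$ is smooth.
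\end{itemize}

\begin{lemma}\label{lem.sa}
Let $\Gamma\subset\R^l\times\R^l\times\R^m$ be semialgebraic, and let $\zeta$ be a Lipschitz curve in $\R^l$. Suppose that, for every $t$ in a set $E$ of positive measure, $(\zeta(t),\dot\zeta(t),u)\in\Gamma$ for some $u$. Then there are $t_0\in E$ and smooth curves $\tilde\zeta,\tilde u$, defined near $0$, such that $\tilde\zeta(0)=\zeta(t_0)$ and $(\tilde\zeta,\dot{\tilde\zeta},\tilde u)\in\Gamma$.
\end{lemma}

\begin{proof}
Choose a semialgebraic set $A$ of least dimension such that $E_A:=\{t\in E:\zeta(t)\in A\}$ has positive measure. We may assume that $A$ is a smooth submanifold. At each nonisolated point $t$ of $E_A$, the vector $\dot\zeta(t)$ is tangent to $A$. Hence, for almost all $t\in E_A$, the point $\zeta(t)$ belongs to
\[
A':=\{q\in A:\ (q,v,u)\in\Gamma\text{ for some }v\in T_qA,\ u\in\R^m\}.
\]
Take a semialgebraic selection $q\mapsto(v(q),u(q))$ on $A'$. By the minimality of $\dim A$, some $\zeta(t_0)$ with $t_0\in E$ lies in the part of $A'$ that is open in $A$ and on which the selection is smooth. Let $\tilde\zeta$ be the integral curve of $v$ through that point, and put $\tilde u:=u\circ\tilde\zeta$.
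\end{proof}

\subsection{Proof of Lemma~\ref{lem.bar}}

Let $B$ be a strict barrier function. By compactness, it remains one for $F+\varepsilon\Ball$ and $S_\varepsilon$ when $\varepsilon$ is small. Suppose that a solution in $C+\varepsilon\Ball$ passes from $\{B<0\}$ to $\{B>0\}$. Then $B$ decreases strictly just after its last zero along this solution, which is impossible. So the system is robustly safe.

Conversely, suppose that it is $\varepsilon$-robustly safe. Let $R$ be the set of endpoints of the solutions to $\dot x\in F(x)+\varepsilon\Ball$ that start in $X_o+\varepsilon\Ball$ and stay in $C+\varepsilon\Ball$. The set $A:=\cl R$ is compact, contains $X_o+\varepsilon\Ball$, and is at distance at least $\varepsilon$ from $X_u$. Choose $0<\delta\le\varepsilon/3$ such that
\[
F(x)+\tfrac\varepsilon2\Ball\subset F(x')+\varepsilon\Ball
\quad\text{if } x\in A+\varepsilon\Ball,\ |x'-x|\le3\delta .
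\]
Let $\phi\ge0$ be smooth, with integral one and support in $\delta\Ball$. Put
\[
\gamma(x):=\int\mathbf 1_A(x+q)\,\phi(q)\,dq .
\]
Then $\gamma$ is smooth with compact support, $\gamma=1$ on $X_o$, and $\gamma=0$ on $X_u$.

Let $x\in C$, $v\in F(x)+\frac\varepsilon2\Ball$, and $s\ge0$ with $s|v|\le\delta$. If $q\in R\cap(x+2\delta\Ball)$, the segment from $q$ to $q+sv$ is a solution that stays in $C+\varepsilon\Ball$. So $q+sv\in R$. Passing to limits, $q+sv\in A$ for all $q\in A\cap(x+\delta\Ball)$. Therefore $\gamma(x+sv)\ge\gamma(x)$, and so $\langle\nabla\gamma(x),v\rangle\ge0$. Varying $v$ over the ball gives
\[
\langle\nabla\gamma(x),v\rangle\ge\tfrac\varepsilon2|\nabla\gamma(x)|\qquad\forall v\in F(x),\quad\forall x\in C .
\]
By Sard's theorem, $\gamma$ has a regular value $b\in(0,1)$. The function $B_0:=b-\gamma$ is the required smooth barrier function.

Finally, choose an integer $\ell$ such that the support of $\gamma$ lies in the interior of $\ell\Ball$. Approximate $B_0$ in $\mathcal C^1$ on $(\ell+2)\Ball$ by a rational polynomial $P$, and put
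\[
B:=P+\big(|x|/(\ell+1)\big)^{2k}.
\]
For a close approximation and large $k$, the polynomial $B$ is positive outside $\ell\Ball$ and is $\mathcal C^1$-close to $B_0$ on $\ell\Ball$. By compactness, it is a strict barrier function. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{pr.nd}}

If $m=n$, then $p^\top G=0$ forces $p=0$. So assume $m<n$.

Cover $\{\rank G=m\}$ by countably many coordinate patches in which $g_1=e_1$, and on which there is a smooth, nowhere zero covector field $\omega$ that annihilates $G$. Definition~\ref{def.nd} is invariant under changes of coordinates, with $p$ transformed as a covector. A degenerate extremal also remains one on every subinterval. It is therefore enough to work in one patch and in its coordinates, where $L=\partial_1^2$.

Put $N:=2n$ and $f:=f^*+h$. Since $d\ge N$, the map from $h\in\Pd$ to the $N$-jet of $f$ at a given point is affine and onto.

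We use the following count. Suppose that $h$ satisfies $b$ smooth equations, which involve a point $x$ and $a$ further parameters. Suppose also that the derivative of these equations with respect to the $N$-jet of $f$ at $x$ is onto. Their solutions then form a manifold of dimension $D+n+a-b$. If
\begin{align}\label{eq.count}
b-a>n,
\end{align}
the projection of this manifold to $\Pd$ has Hausdorff dimension at most $D-1$. We show that every degenerate extremal $(u,x,p)$ leads to one of finitely many such systems of equations.

\emph{Case 1: $\dot x\notin\R e_1$ on a set of positive measure.}
Differentiating $\langle p,g_i(x)\rangle=0$ shows that, almost everywhere,
\begin{align}\label{eq.chi}
\begin{aligned}
\chi_i&:=\langle p,\ Dg_i\,f_u-Df_u\,g_i\rangle=0,\qquad i=1,\dots,m,\\
\psi&:=\langle p,\partial_1^2f_u\rangle=0 .
\end{aligned}
\end{align}
Let $Z(t)=(Z_\alpha(t))_{|\alpha|\le N}$ be the $N$-jet of $(f,G)$ at $x(t)$, and let $X:=f_u(x)$. On a set of positive measure, the curve $\zeta:=(Z,p)$ satisfies \eqref{eq.chi} together with
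\begin{gather}
\dot Z_\alpha=\sum_{j=1}^nX_jZ_{\alpha+e_j}\quad(|\alpha|<N),\qquad \dot p=-Df_u^\top p,\label{eq.jet}\\
p\ne0,\qquad p^\top G=0,\qquad X\notin\R e_1 .\nonumber
\end{gather}
All the quantities here are polynomials in $(Z,p,u)$. So these conditions define a semialgebraic relation between $\zeta$, $\dot\zeta$, and $u$. By Lemma~\ref{lem.sa}, the relation has a smooth solution that starts at some $\zeta(t_0)$. We may normalize $|p(t_0)|=1$.

Along this smooth solution, all derivatives of $\chi_i$ and $\psi$ vanish at time $0$. We retain the equations
\begin{align}\label{eq.ders}
\chi_i^{(q-1)}(0)=0\ \ (1\le q\le N),\quad \psi^{(q-2)}(0)=0\ \ (2\le q\le N).
\end{align}
By \eqref{eq.jet}, their left-hand sides are fixed polynomials in $Z(t_0)$, $p(t_0)$, and the derivatives of orders $0,\dots,N-1$ of the smooth input at time $0$. Thus
\[
b=mN+N-1,\qquad a=mN+(n-m-1),
\]
where $n-m-1$ is the dimension of the unit sphere orthogonal to $G(x)$. Hence $b-a=n+m>n$.

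It remains to check surjectivity. Let $P_q:=\langle p,D^qf\rangle$. This is a symmetric $q$-linear form, and it is arbitrary as the derivatives of $f$ of order $q$ vary. By induction on $q$,
\begin{align*}
\chi_i^{(q-1)}(0)&=-P_q(X,\dots,X,g_i)+\cdots,\\
\psi^{(q-2)}(0)&=P_q(X,\dots,X,e_1,e_1)+\cdots,
\end{align*}
where the omitted terms involve only derivatives of $f$ of order less than $q$.

For $q=1$, the $m$ leading terms are independent functionals of $P_1$, because the $g_i$ are independent. For $q\ge2$, a linear relation among the $m+1$ leading terms is an identity
\[
X^{q-2}\,(X\,v+c\,e_1^2)=0
\]
in the symmetric algebra of $\R^n$, where $v$ is a linear combination of the $g_i$. This algebra has unique factorization, and $X\notin\R e_1$. So $c=0$ and $v=0$, and the relation is trivial. The derivative of \eqref{eq.ders} with respect to the derivatives of $f$ of orders $1,\dots,N$ is therefore block triangular, with surjective diagonal blocks. Hence it is onto.

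\emph{Case 2: $\dot x\in\R e_1$ almost everywhere, and $x$ is not constant.}
The curve $x$ covers a segment parallel to $e_1=g_1$. Since $f(x)=\dot x-G(x)u$ lies in the range of $G(x)$, the function $\langle\omega,f\rangle$ vanishes on this segment. At one of its points,
\[
\partial_1^j\langle\omega,f\rangle=0,\qquad j=0,\dots,N .
\]
These equations are triangular in the jet of $f$, with $\omega\ne0$ on the diagonal. Here $b=N+1$ and $a=0$, so \eqref{eq.count} holds.

\emph{Case 3: $x$ is constant.}
Then $f(x)+G(x)u=0$. Since $G(x)$ is injective, $u$ is constant almost everywhere. Let $\Pi$ be the span of the vectors $p(t)$, and let $j\ge1$ be its dimension. The space $\Pi$ is orthogonal to the range of $G(x)$, and
\[
f_u(x)=0,\qquad Df_u(x)^\top\Pi\subset\Pi,\qquad \partial_1^2f_u(x)\perp\Pi .
\]
These are $n$, $j(n-j)$, and $j$ independent affine conditions on the derivatives of $f$ of orders $0$, $1$, and $2$, respectively. The parameters are $u$ and $\Pi$, so $a=m+j(n-m-j)$. Therefore,
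\[
b-a=n+(j-1)m+j>n .
\]
The three cases cover all degenerate extremals in the patch, which completes the proof. \hfill$\blacksquare$

\end{document}
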